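\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\myheader}[1]{\bigskip\noindent\textbf{#1.}~~}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Egal}{\textsc{Egalitarian}}
\newcommand{\Found}{\textsc{Founders}}
\newcommand{\Teams}{\textsc{Teams}}

\title{\bfseries Combinatorial Cost Sharing in Dominant Strategies:\\
All Valuations and All Complement-Free Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cost sharing with multiple services and players whose private
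valuations range over bundles. The central problem in this model is to combine
truthfulness with approximate budget balance and approximate efficiency. Known
solutions need symmetric or supermodular valuations, two players, or special
cost functions. Without such assumptions, the known mechanisms lose a factor
linear in the number $n$ of players, either in budget balance or in social cost.

We remove these assumptions. For arbitrary non-decreasing valuations and every
non-decreasing subadditive cost function, separable or not, we give a randomized
mechanism that is $O(\log^2 n)$-approximate with high probability. For
\emph{every} outcome of its coins, it is strategyproof and individually
rational, makes no positive transfers, covers the cost, and is
$O(\log n)$-budget-balanced. The bounds do not depend on the number of services.
A variant that never runs a deficit is $O(\log^2 n)$-approximate in expectation
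and $O(\log n)$-budget-balanced with high probability. Without subadditivity, we
prove a linear lower bound.

The main idea is to let each player choose among the VCG menus of $O(\log n)$
random overlapping teams. Her payment is then bounded by a constant times her
Shapley value, even when every player is pivotal in the market as a whole.
\end{abstract}

\section{Introduction}

A cost-sharing mechanism decides who receives a service and how its cost is
divided. One would like the mechanism to be truthful, to collect about as much
as it spends, and to choose an efficient outcome. For a single service these
goals are well understood. Efficiency is measured by the \emph{social cost}
\cite{RS09}, which is the cost incurred plus the value forgone. For every
subadditive cost function there is a truthful, budget-balanced and
$O(\log n)$-approximate mechanism \cite{BMS07}, and the logarithm is unavoidable
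\cite{DMRS18}.

With several services, the mechanism must also coordinate the players' choices,
since economies of scale arise only if they choose compatible bundles.
Dobzinski and Ovadia \cite{DO17} introduced this model and analyzed two
mechanisms for general valuations and subadditive costs. The Sequential
Mechanism is budget balanced, but only $n$-approximate. The VCG-based Potential
Mechanism is $O(\log n)$-approximate, but it can collect $\Omega(n)$ times the
cost, even for unit-demand valuations and submodular costs.

The reason for this overcharging is simple. Take $n$ public goods of unit cost,
and let player $i$ be satisfied by any good except the $i$th. Two goods serve
everybody, but one good suffices once any player is removed. So every player is
pivotal, and VCG payments charge the second good to each of them.

Dobzinski and Ovadia asked for mechanisms with good guarantees where the
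Potential Mechanism fails, in particular for submodular valuations and costs.
Birmpas, Markakis and Sch\"afer \cite{BMS19} obtained good guarantees for
symmetric submodular valuations and for two parameterized classes of costs. They
asked how to reach further valuations, further cost functions, and non-separable
costs.

\myheader{Our Contributions}
We give a mechanism for the whole domain of non-decreasing valuations and
non-decreasing subadditive costs. To our knowledge, it is the first mechanism
for this domain that is truthful in dominant strategies and has polylogarithmic
guarantees for both objectives.

\begin{center}\small
\begin{tabular}{lll}
\hline
Mechanism & Budget balance & Social cost\\
\hline
Sequential \cite{Mou99,DO17} & $1$ & $n$\\
Potential \cite{DO17} & $\Omega(n)$ & $O(\log n)$\\
Theorem~\ref{thm:main} & $O(\log n)$, always & $O(\log^2 n)$, with high probability\\
Theorem~\ref{thm:exp} & $O(\log n)$, with high probability & $O(\log^2 n)$, in expectation\\
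\hline
\end{tabular}
\end{center}

Both of our mechanisms are randomized and \emph{universally truthful}: reporting
the truth is a dominant strategy even for a player who sees all the coins.
Neither ever runs a deficit or pays a player. We claim neither
group-strategyproofness nor polynomial running time. The construction rests on
three ideas.
\begin{itemize}
\item \emph{Overlapping teams.} We run VCG on $O(\log n)$ random teams of random
density and give each player her best offer. Subadditivity bounds the cost of
honoring all offers, and Shapley values bound the payments. Each player also has
a good team that avoids any given other player. So a bound on the revenue can be
verified without any one report, which lets us enforce it truthfully.
\item \emph{Two groups that insure each other.} The teams are financed by two
groups of \emph{founders}. Their payments must also be capped. A truthful cap
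may shut out part of a group and leave the rest underfunded. We stagger the caps
so that, whenever this happens in one group, the other group pays.
\item \emph{Reinvestment.} Part of the founders' surplus buys additional service
for the other players, whether or not they value it. This spending counts fully
towards the social cost. The amount that can be spent is bounded, which is why
the caps are needed.
\end{itemize}
We also show that the guarantee of Theorem~\ref{thm:main} is impossible for
general non-decreasing costs (Proposition~\ref{prop:lower}).

\myheader{Related Work}
For one service, we use the equal-sharing mechanism of Moulin and Shenker
\cite{MS01} and the egalitarian mechanism of Bleischwitz, Monien and Schoppmann
\cite{BMS07} as subroutines. Mehta et al.\ \cite{MRS09} treat several levels of
service, and Georgiou and Swamy \cite{GS19} give black-box reductions for cost
recovery.

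The closest works are \cite{DO17} and \cite{BMS19}. For submodular costs, the
Potential Mechanism is $H_n$-budget-balanced and $H_n$-approximate with
supermodular valuations, in symmetric settings, and for two players \cite{DO17}.
(Here $H_n=1+\frac12+\dots+\frac1n$ and $H_0=0$.) The ascending mechanism of
\cite{BMS19} is weakly group-strategyproof, $\alpha$-budget-balanced and
$2\alpha^3H_n$-approximate for symmetric submodular valuations and separable
$\alpha$-average-decreasing costs. On their own domains, these deterministic
mechanisms can have better bounds than ours. The harmonic penalty that we apply
to the founders comes from \cite{BD14,DO17}.

Sink mechanisms \cite{Fal04,NS16} balance the VCG budget by handing the surplus
to an excluded player, which requires positive transfers. Work on money burning
\cite{HR08,Ezr26} seeks small payments as we do, but has no cost to recover. In
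particular, Ezra \cite{Ezr26} runs VCG on random sets of outcomes. Setting
parameters from a random half of the players is standard in auctions
\cite{GHK06}. Our staggered caps were suggested by the hat-guessing arguments of
Aggarwal et al.\ \cite{AFG05}.

\section{Definitions and Notation}

There is a set $N$ of $n\ge2$ players and a finite set $M$ of items. Player $i$
has a private non-decreasing valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with
$v_i(\emptyset)=0$. An allocation $A=(A_i)_{i\in N}$ gives her a bundle
$A_i\subseteq M$, and bundles may overlap. If she pays $p_i$, her utility is
$v_i(A_i)-p_i$.

We identify $A$ with the set of pairs $(i,j)$ with $j\in A_i$. We write $A|_T$
for its restriction to the players in $T$, and say that $A$ is \emph{on $T$} if
$A=A|_T$. We abbreviate $T\setminus\{i\}$ to $T-i$. The public cost function $C$
has $C(\emptyset)=0$, is non-decreasing, and is \emph{subadditive}:
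$C(A\cup A')\le C(A)+C(A')$. Let $c_i(S)$ be the cost of giving $S$ to player
$i$ and nothing to the others.

The \emph{social cost} of $A$ is
$\pi(A)=C(A)+\sum_{i\in N}[v_i(M)-v_i(A_i)]$. For $T\subseteq N$, let
\[
\opt(T)=\min_{A\text{ on }T}\Big\{C(A)+\sum_{i\in T}[v_i(M)-v_i(A_i)]\Big\},
\qquad \OPT=\opt(N).
\]
Restricting allocations shows that $\opt$ is non-decreasing, and taking unions
shows that it is subadditive. We consider the following properties.
\begin{itemize}
\item \textbf{Universal truthfulness:} for every outcome of the coins, truthful
reporting is a dominant strategy.
\item \textbf{Individual rationality (IR) and no positive transfers (NPT):}
$0\le p_i\le v_i(A_i)$ for all $i$, for every outcome of the coins.
\item \textbf{Budget balance:} an outcome is \emph{$\beta$-budget-balanced} if
$C(A)\le\sum_ip_i\le\beta\,C(A)$.
\item \textbf{Efficiency:} an outcome is \emph{$\rho$-approximate} if
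$\pi(A)\le\rho\,\OPT$.
\end{itemize}
The \emph{burden} of player $i$ is $b_i=p_i+v_i(M)-v_i(A_i)$. If the payments
cover the cost, then
\begin{equation}\label{eq:burden}
\pi(A)\le\sum_{i\in N}b_i.
\end{equation}

A \emph{menu} is a finite set of \emph{entries} $(S,p)$, where $S$ is a bundle
and $p\ge0$ is a price, with at least one entry of price $0$. Suppose that, for
fixed coins, each player's menu is independent of her report and she is assigned
an entry of maximum reported utility. Then the mechanism is universally truthful
and satisfies IR and NPT, however ties are broken.

The \emph{Sequential Mechanism} $\mathrm{SM}(T)$ \cite{Mou99} visits the players
of $T$ by index. Each takes a best bundle at its marginal cost, given the
earlier bundles within $T$. The payments sum to $C(A|_T)$. By subadditivity,
player $i$ can buy $S$ for at most $c_i(S)$, so
\begin{equation}\label{eq:sm}
b_i\le\opt(\{i\})\le v_i(M).
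\end{equation}

\section{A Reinvestment Cost Sharing Mechanism}

We now present the \emph{Reinvestment Cost Sharing Mechanism} (RCSM). It takes a
failure probability $\delta\in(0,1)$ and uses the parameters
\[
\ell=\lceil\ln(16n^2/\delta)\rceil,\qquad R=2\ell,\qquad L=12\ell .
\]
Note that $H_n\le\ell$. We have not optimized the constants. Unspecified ties
are broken by fixed orders on players, sets and allocations.

\subsection{Definition of RCSM}

The players are split at random into two \emph{sides}, which are served
separately. Fix a side $W$ and let $W'$ be the other one. The reports of $W'$
determine a budget and a fee for $W$:
\[
B=4\,\opt(W'),\qquad \Phi=48\ell B .
\]
The following notions are relative to these values.
\begin{itemize}
\item A bundle $S$ is \emph{small} for $i$ if $c_i(S)\le B$, and \emph{large}
otherwise. Let $w_i$ be the maximum value of a small bundle for $i$.
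\item Let $Z_i=\{j\in M:c_i(\{j\})\le B\}$. It contains every small bundle of
$i$. Let $Z_T$ be the allocation on $T$ that gives $Z_i$ to each $i\in T$.
\item Player $i$ is \emph{demanding} if $v_i(M)-w_i>B$. She is \emph{eligible in
$T$} if at most $R$ players of $T-i$ are demanding.
\item $\mathcal R(T)$ is the set of allocations on $T$ of cost at most $B$.
\item Let $\mu(T)=\sum_{i\in T}\min\{w_i,\Phi\}$ and
$y(T)=\sum_{i\in T}\min\{v_i(M),\Phi\}$. Thus $\mu(T)\le y(T)$.
\item The \emph{private entries with fee $f$} of player $i$ in a group $T$ are
$(S,f)$ for every small $S$ and, if $i$ is eligible in $T$, the \emph{large
entries} $(S,f+4c_i(S))$ for every large $S$.
\end{itemize}
A \emph{random team} is generated by drawing $x$ uniformly from $[0,1]$ and then
including each player independently with probability $x$.
Algorithm~\ref{alg:main} gives the mechanism, and its three subroutines follow.

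\begin{algorithm}[t]
\small\DontPrintSemicolon
\caption{Reinvestment Cost Sharing Mechanism (RCSM)}\label{alg:main}
Draw independently a uniform side and a uniform label $u_i\in[0,1]$ for each
player, and $L$ random teams.\;
\ForEach{side $W$}{
  Compute $B$ and $\Phi$. Choose $X\subseteq W$ with $|X|\le R$ minimizing
  $C(Z_{W\setminus X})$.\;
  \eIf{$C(Z_{W\setminus X})\le4\Phi$}{
    Run $\mathrm{SM}(X)$ and $\Egal(W\setminus X)$.\;
  }{
    Let $q=\min\{1/4,\ 48\ell\Phi/y(W')\}$.\label{line:q}\;
    Let $P=\{i\in W:u_i\le q\}$, $Q=\{i\in W:q<u_i\le2q\}$,
    $G=W\setminus(P\cup Q)$ and $\kappa=C(Z_G)$.\;
    \eIf{$C(Z_{W\setminus X})>4\kappa$}{
      Run $\mathrm{SM}(W)$.\;
    }{
      Run $\Found(P,Q)$, which raises an amount $\Pi$.\;
      If $\Pi=0$, run $\mathrm{SM}(G)$. Otherwise run $\Teams(G,\Pi)$.\;
    }
  }
}
\end{algorithm}

If $B=0$, then $C(Z_W)=0$ and the first branch applies. So $B>0$ and $y(W')>0$
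in Line~\ref{line:q}. Whenever \Found{} is called, we have
\begin{equation}\label{eq:kappa}
0<\Phi<\kappa\qquad\text{and}\qquad C(Z_{W\setminus X})\le4\kappa .
\end{equation}

\myheader{The subroutine $\Egal(T)$}
This subroutine is used when all small bundles together are cheap. We first
simulate the mechanism of \cite{BMS07}. Start with $J=T$ and $V=\emptyset$.
While $J\neq\emptyset$, choose a non-empty $I\subseteq J$ minimizing the
\emph{offer}
\[
x=\frac{C(Z_{V\cup I})-C(Z_V)}{|I|}.
\]
If $v_i(Z_i)\ge x$ for all $i\in I$, move $I$ from $J$ to $V$ at price $x$ each.
Otherwise delete from $J$ the first $i\in I$ with $v_i(Z_i)<x$. Let $\theta_i$
be the price at which $i$ would enter $V$ if she accepted every offer.

The menu of $i$ contains $(\emptyset,0)$ and $(Z_i,\theta_i)$. If she is
eligible in $T$, it also contains the \emph{large entries}
$(Z_i\cup S,\ c_i(Z_i)+c_i(S))$ for every large $S$. Ties favor $(Z_i,\theta_i)$
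and then $(\emptyset,0)$.

\myheader{The subroutine $\Found(P,Q)$}
Let $s(A)$ be the number of non-empty bundles in $A$, and let
\[
\Psi(T)=\max_{A\in\mathcal R(T)}\Big\{\sum_{k\in T}v_k(A_k)-\Phi H_{s(A)}\Big\}.
\]
For $T\in\{P,Q\}$, let $\hat A^T$ be the first maximizer. We call $T$
\emph{solvent} if $\hat A^T\ne\emptyset$. This depends only on the reports of
$T$, once $B$ is fixed. The \emph{harmonic entries} of $i\in T$ offer each small
$S$ at the price
\begin{equation}\label{eq:harm}
\Psi(T-i)-\max_{A\in\mathcal R(T):\,A_i=S}
\Big\{\sum_{k\in T-i}v_k(A_k)-\Phi H_{s(A)}\Big\}.
\end{equation}
An \emph{open} founder $i\in T$ has her harmonic entries and her private entries
with fee $\Phi$ in $T$. Ties favor the harmonic entry for $\hat A^T_i$, and then
small private entries. A \emph{closed} founder has only $(\emptyset,0)$.

\emph{Equal sharing} \cite{MS01} on $P$ finds the largest set $I\subseteq P$,
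possibly empty, such that $w_i\ge20\kappa/|I|$ for all $i\in I$. Each member of
$I$ receives a best small bundle and pays $20\kappa/|I|$.

Put $a=400\ell\Phi$ and $h=400\ell\kappa$, so that $a<h$. Each group follows the
first of its rules that applies.
\begin{itemize}
\item[(P1)] If $\mu(Q)>a+\Phi$, run equal sharing on $P$.
\item[(P2)] If $Q$ is not solvent, run $\mathrm{SM}(P)$.
\item[(P3)] Player $i\in P$ is open if $\mu(P-i)\le h$, and closed otherwise.
\end{itemize}
\begin{itemize}
\item[(Q1)] If $\mu(P)>h$, player $i\in Q$ is open if $\mu(Q-i)\le a+\Phi$, and
closed otherwise.
\item[(Q2)] If $P$ is not solvent, run $\mathrm{SM}(Q)$.
\item[(Q3)] Player $i\in Q$ is open if $\mu(Q-i)\le a$, and closed otherwise.
\end{itemize}
The amount $\Pi$ is the total payment of the founders not served by SM.

\myheader{The subroutine $\Teams(G,\Pi)$}
Choose an inclusion-maximal allocation $Y\subseteq Z_G$ with $C(Y)\le\Pi/4$.
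Each $i\in G$ receives $Y_i$ for free. In this subroutine, an entry $(S,p)$
therefore stands for the bundle $S\cup Y_i$ at price $p$. Define
\[
v_i'(S)=v_i(S\cup Y_i),\qquad w_i'=\max_{S\text{ small}}v_i'(S),\qquad
\lambda_i(S)=\min\{w_i'-v_i'(S),\,B\},
\]
where $\lambda_i$ is used only for small $S$. For $T\subseteq G$ and $i\in T$,
let
\[
F(T)=\min_{A\in\mathcal R(T)}\sum_{k\in T}\lambda_k(A_k),\qquad
d_i(T)=F(T)-F(T-i),
\]
and let $A^T$ be the first minimizer. The function $F$ is non-decreasing and
$F(\emptyset)=0$.

Intersect the $L$ teams with $G$. For each team $T\ni i$, the \emph{team
entries} of $i$ offer each small $S$ at the price
\begin{equation}\label{eq:team}
p_i^T(S)=\min_{A\in\mathcal R(T):\,A_i=S}\ \sum_{k\in T-i}\lambda_k(A_k)\;-\;F(T-i).
\end{equation}
Player $i$ is \emph{open} if $D_i\le\Phi$, where
\[
D_i=\sum_{k\in G-i}\min\big(\{B\}\cup\{d_k(T):T\text{ a team},\ k\in T,\ i\notin T\}\big).
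\]
Every player has the entry $(\emptyset,0)$. An open player also has her team
entries and her private entries with fee $B$ in $G$. Ties favor $(\emptyset,0)$,
then the \emph{designated} entries $(A_i^T,p_i^T(A_i^T))$, and then small
private entries.

\subsection{Two Sampling Lemmas}

The first lemma explains why the teams keep payments low.

\begin{lemma}\label{lem:teams}
Let $F:2^G\to\mathbb R_{\ge0}$ be non-decreasing with $F(\emptyset)=0$, and draw
$L$ independent random teams in $G$. There are numbers $\phi_k\ge0$ with
$\sum_{k\in G}\phi_k=F(G)$ such that the following holds with probability at
least $1-n^2e^{-\ell}$. For all distinct $i,k\in G$, some team $T$ has $k\in T$,
$i\notin T$ and $F(T)-F(T-k)\le12\phi_k$.
\end{lemma}

\begin{proof}
For one random team $T$, let $\Delta_k=F(T\cup\{k\})-F(T-k)$ and
$\phi_k=\E[\Delta_k]$. The set $T-k$ is distributed as the set of predecessors
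of $k$ in a uniformly random order of $G$. So $\phi_k$ is the Shapley value of
$k$ (see \cite{Owe72}), and telescoping along the order gives
$\sum_k\phi_k=F(G)$.

We have $\Pr[k\in T,\,i\notin T]=\int_0^1x(1-x)\,dx=1/6$. By Markov's
inequality, $\Pr[\Delta_k>12\phi_k]\le1/12$. So each team works for $(i,k)$ with
probability at least $1/12$, and all teams fail with probability at most
$(11/12)^{L}\le e^{-\ell}$. A union bound completes the proof.
\end{proof}

The second lemma says that a random half of the players predicts a subadditive
function, up to a few exceptions. It is a form of Talagrand's control by several
points \cite{Tal95}. We give a direct proof by a coupling in the style of Marton
\cite{Mar86}.

\begin{lemma}\label{lem:half}
Let $g:2^\Omega\to\mathbb R_{\ge0}$ be non-decreasing and subadditive, and let
$T$ be a uniformly random subset of the finite set $\Omega$. With probability at
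least $1-e^{-\ell}$,
\[
\min_{|X|\le R}g(\Omega\setminus X)\le4g(T).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the minimum on the left, and let
$\mathcal A=\{T:g(T)<\gamma/4\}$. Suppose that
$|\mathcal A|\ge e^{-\ell}2^{|\Omega|}$. We generate four sets, each uniform on
$\mathcal A$, one element of $\Omega$ at a time. Let $r_t$ be the conditional
probability that set $t$ contains the next element, given its own past. Place
four consecutive arcs of lengths $r_1,\dots,r_4$ on a circle of length $1$ and
draw a uniform point. Put the element into the sets whose arcs contain the
point.

Let $\eta$ be the binary entropy in nats. The element is missed by all four sets
with probability
\[
\Big(1-\sum_tr_t\Big)^+\le\sum_t\big(\tfrac14-r_t\big)^+
\le\sum_t\big(\tfrac12-r_t\big)^2\le\tfrac12\sum_t\big(\ln2-\eta(r_t)\big),
\]
where the last step is Pinsker's inequality. For each $t$, the chain rule shows
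that the expectations of $\ln2-\eta(r_t)$ sum over all elements to
$|\Omega|\ln2-\ln|\mathcal A|\le\ell$. Hence some four members of $\mathcal A$
cover all but at most $2\ell=R$ elements. By subadditivity, $g$ is less than
$\gamma$ on their union. This contradicts the definition of $\gamma$.
\end{proof}

We also use the Chernoff bounds in the following form. If $\xi$ is a sum of
independent $[0,1]$-valued variables, then $\E[e^{\xi}]\le e^{2\E\xi}$ and
$\E[e^{-\xi}]\le e^{-\E\xi/2}$. Hence
\begin{equation}\label{eq:chernoff}
\Pr[\xi>2\,\E\xi+\ell]\le e^{-\ell},\qquad
\Pr[\xi<\tfrac12\E\xi-\ell]\le e^{-\ell}.
\end{equation}

\subsection{Main Result for RCSM}

\begin{theorem}\label{thm:main}
Suppose the valuations are non-decreasing and the cost function is
non-decreasing and subadditive. For every $\delta\in(0,1)$, RCSM is universally
truthful and satisfies IR and NPT. For every valuation profile, its outcome is
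\begin{enumerate}
\item $O(\log(n/\delta))$-budget-balanced for every outcome of the coins, and
\item $O(\log^2(n/\delta))$-approximate with probability at least $1-\delta$.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

The next three subsections prove the theorem.

\subsection{IR, NPT and Universal Truthfulness}

We first determine which entries the players take.

\begin{lemma}\label{lem:egal}
In $\Egal(T)$ we have $0\le\theta_i\le c_i(Z_i)$. The simulation ends with
$V=\{i\in T:v_i(Z_i)\ge\theta_i\}$, and
\[
\sum_{i\in V}\theta_i=C(Z_V),\qquad
\sum_{i\in T}\min\{\theta_i,v_i(Z_i)\}\le H_n\,C(Z_T).
\]
\end{lemma}

\begin{proof}
While $i\in J$, the set $\{i\}$ is a candidate, so the offer is at most
$c_i(Z_i)$. Offers never decrease. Indeed, a deletion only removes candidates.
If the acceptance of $I$ were followed by a lower offer to $I'$, then $I\cup I'$
would have beaten $I$.

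Until $i$ is deleted, the run agrees with the run in which she accepts every
offer. In that run her offers rise to $\theta_i$. So she enters $V$ exactly when
$v_i(Z_i)\ge\theta_i$, and she does so at price $\theta_i$. These prices
telescope to $C(Z_V)$.

When $i$ leaves $J$, the quantity $\min\{\theta_i,v_i(Z_i)\}$ is at most the
current offer. This offer is at most $C(Z_T)/|J|$, because $J$ is a candidate.
Summing over the players gives the last bound.
\end{proof}

\begin{lemma}\label{lem:harm}
Harmonic prices are non-negative, and the price of $\emptyset$ is $0$. An open
founder $i\in T$ takes either the harmonic entry for $\hat A_i^T$ or a private
entry. Unless her entry is large, she pays at most $\min\{w_i,\Phi\}$. If $T$ is
solvent and all its members are open, they pay at least $\Phi$ in total.
\end{lemma}

\begin{proof}
The price of $\emptyset$ is $0$ by \eqref{eq:harm}. For $S\ne\emptyset$, let $A$
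be any allocation attaining the maximum in \eqref{eq:harm}. Since
$A|_{T-i}\in\mathcal R(T-i)$, the price is at least $\Phi/s(A)$.

The utility of the harmonic entry for $S$ is the best objective value subject to
$A_i=S$, minus $\Psi(T-i)$. So $\hat A_i^T$ is a best choice among the harmonic
entries. A small bundle is available at price $\Phi$ and is worth at most $w_i$,
which bounds the payment.

For the last claim, a single private entry already pays at least $\Phi$. If none
is taken, each of the $s(\hat A^T)\ge1$ served players pays at least
$\Phi/s(\hat A^T)$.
\end{proof}

In \Teams, call $w_i'-v_i'(S)+p$ the \emph{shortfall} of the entry $(S,p)$. A
player takes an entry of minimum shortfall. Let $e_i$ be the minimum of $B$ and
the values $d_i(T)$ over all teams $T\ni i$.

\begin{lemma}\label{lem:choice}
Team prices are non-negative. An open player $i\in G$ takes $(\emptyset,0)$, a
designated entry or a private entry, and her shortfall is at most $e_i$. Unless
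her entry is large, she pays at most $e_i$. If some player of $G$ is open, then
$\sum_{k\in G}e_k\le\Phi+B$.
\end{lemma}

\begin{proof}
Restricting an allocation in \eqref{eq:team} to $T-i$ shows that
$p_i^T(S)\ge0$. The minimum of $\lambda_i(S)+p_i^T(S)$ over small $S$ is
$d_i(T)$, and it is attained at $A_i^T$. So every entry of team $T$ has
shortfall at least $d_i(T)$.

If $d_i(T)<B$, then $\lambda_i(A_i^T)<B$. The truncation in $\lambda_i$ is then
inactive, and the designated entry has shortfall exactly $d_i(T)$. If
$d_i(T)\ge B$, then the best small private entry, which always has shortfall
$B$, is at least as good as every entry of team $T$. This proves the claims on
her choice and her shortfall.

For small $S$, the price is at most the shortfall. Finally, if $i$ is open, then
$\sum_ke_k\le D_i+B\le\Phi+B$.
\end{proof}

\begin{lemma}\label{lem:truth}
RCSM is universally truthful and satisfies IR and NPT.
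\end{lemma}

\begin{proof}
Fix the coins and a player $i\in W$. We check that her menu is independent of
$v_i$. The values $B,\Phi,q,\kappa$, the sets $X,P,Q,G$, and the two tests on
$C(Z_{W\setminus X})$ depend only on the reports of $W'$. Her menus in SM and in
\Egal{} are independent of $v_i$ by definition, and so is her eligibility.

For a founder, the applicable rule depends only on the reports of $W'$ and of
the other group. Her harmonic prices and the test that opens her do not use
$v_i$. Equal sharing amounts to a menu with $(\emptyset,0)$ and every small
bundle at the share that she would pay if $w_i$ were infinite.

For $i\in G$, the amount $\Pi$ and the allocation $Y$ use no report from $G$.
The prices \eqref{eq:team} do not use $v_i$. Neither does $D_i$, since it
involves only teams that avoid $i$.

All prices are non-negative, and every menu has an entry of price $0$.
\end{proof}

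\subsection{Budget Balance}

In this subsection, the reports and the coins are arbitrary. We fix a side $W$
and write $A$ for the allocation on $W$.

\begin{lemma}\label{lem:large}
In $\Egal(T)$, and in each of the groups $P$, $Q$ and $G$, at most $R+1$ players
take a large entry.
\end{lemma}

\begin{proof}
A large entry for $S$ is taken only if it is strictly better than
$(Z_i,\theta_i)$ in \Egal, or than the best small private entry elsewhere. That
alternative has value at least $w_i$ and is cheaper by at least $c_i(S)>B$. So
every player who takes a large entry is demanding. She is also eligible, so her
group has at most $R$ other demanding players.
\end{proof}

The next lemma is where the staggered caps are used.

\begin{lemma}\label{lem:found}
Let $A^0$ be the allocation to the founders not served by SM. Either $\Pi=0$ and
$A^0=\emptyset$, or $\Pi\ge\Phi$ and $C(A^0)\le\Pi/2$. In both cases,
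$\Pi=O(\ell)\cdot(\kappa+C(A))$.
\end{lemma}

\begin{proof}
First observe that equal sharing collects $20\kappa\ge\Phi$ whenever $\mu(P)>h$.
Indeed, if it serves nobody, then the $k$th largest $w_i$ in $P$ is below
$20\kappa/k$ for every $k$. This gives $\mu(P)\le20\kappa H_n\le h$.

If $A^0=\emptyset$, then $\Pi=0$ by IR. Suppose that $A^0\ne\emptyset$. We claim
that $\Pi\ge\Phi$. This is clear if a private entry is taken or if equal sharing
serves somebody. Otherwise, an open member of some $T\in\{P,Q\}$ takes a
non-empty bundle $\hat A_i^T$, so $T$ is solvent. If all of $T$ is open,
Lemma~\ref{lem:harm} proves the claim. If $T$ also has a closed member, there
are three cases.

\emph{Case 1: $T=P$, under (P3).} Then $\mu(Q)\le a+\Phi$ and $Q$ is solvent.
The closed member shows that $\mu(P)>h$. So (Q1) applies, all of $Q$ is open,
and $Q$ pays at least $\Phi$.

\emph{Case 2: $T=Q$, under (Q1).} Then $\mu(P)>h$. The closed member shows that
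$\mu(Q)>a+\Phi$. So (P1) applies and $P$ pays $20\kappa$.

\emph{Case 3: $T=Q$, under (Q3).} Then $\mu(P)\le h$ and $P$ is solvent. An open
member of $Q$ shows that $\mu(Q)\le a+\Phi$, since she contributes at most
$\Phi$ to $\mu(Q)$. As $Q$ is solvent, (P3) applies. So all of $P$ is open, and
$P$ pays at least $\Phi$.

Next we bound $C(A^0)$ by subadditivity. The harmonic entries taken are
contained in $\hat A^P\cup\hat A^Q$, which costs at most $2B\le\Pi/4$. Each
private entry has stand-alone cost at most a quarter of its price. Under equal
sharing all bundles are small. By \eqref{eq:kappa}, they cost at most
$C(Z_{W\setminus X})+RB\le5\kappa$, which is a quarter of the amount collected.
Hence $C(A^0)\le\Pi/2$.

Finally we bound $\Pi$ from above. If $P$ has an open member, then
$\mu(P)\le h+\Phi$. If $Q$ has one, then $\mu(Q)\le a+2\Phi$. A large entry that
is taken has price at most $\Phi+4C(A)$. Lemmas~\ref{lem:harm}
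and~\ref{lem:large} give
\[
\Pi\le20\kappa+(h+\Phi)+(a+2\Phi)+2(R+1)\big(\Phi+4C(A)\big).
\]
Since $\Phi<\kappa$, this is $O(\ell)\cdot(\kappa+C(A))$.
\end{proof}

\begin{lemma}\label{lem:bb}
Every outcome of RCSM is $O(\ell)$-budget-balanced.
\end{lemma}

\begin{proof}
It suffices to prove this for one side. The total cost is at least the cost of
either side and at most their sum. Each run of SM covers its own cost and
collects at most $C(A)$, and a side has at most three such runs. So it remains
to treat \Egal, and \Found{} followed by \Teams.

\emph{Case 1: \Egal{} is called.} Every $i\in V$ receives $Z_i$ and pays at
least $\theta_i$. These shares cover $C(Z_V)$. If $i\in V$ takes a large entry
for $S$, she pays at least $c_i(S)$ more. If $i\notin V$ takes a large entry,
she pays at least its stand-alone cost. So the cost is covered. By
Lemma~\ref{lem:large}, the revenue is at most
$C(Z_V)+2(R+1)C(A)\le(2R+3)C(A)$.

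\emph{Case 2: \Teams{} is called.} Then $\Pi\ge\Phi$. The designated entries
taken are contained in the union of the $L$ allocations $A^T$, which costs at
most $LB=\Phi/4$. Therefore $\Pi$ covers $A^0$, $Y$ and the designated entries:
\[
C(A^0)+C(Y)+LB\le\Pi/2+\Pi/4+\Pi/4=\Pi .
\]
Each private entry in $G$ pays at least its stand-alone cost. So the cost is
covered.

For the upper bound, note that each pair in $Z_G$ costs at most $B$. By
maximality of $Y$, either $Y=Z_G$ or $C(Y)>\Pi/4-B\ge\Pi/8$. In the first case
$\kappa\le C(A)$, and Lemma~\ref{lem:found} gives $\Pi=O(\ell)\,C(A)$. In the
second case $\Pi\le8C(A)$. In both cases $\Phi\le8C(A)$.

By Lemma~\ref{lem:choice}, the entries in $G$ that are not large bring in at
most $\Phi+B\le16C(A)$. By Lemma~\ref{lem:large}, the large entries in $G$ bring
in at most $5(R+1)C(A)$.
\end{proof}

\subsection{Social Cost Approximation}

Fix the valuation profile. Call the coins \emph{good} if the following
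conditions hold for both sides $W$.
\begin{itemize}
\item[(E1)] There is a set $E\subseteq W$ with $|E|\le R$ and
$\opt(W\setminus E)\le B$.
\item[(E2)] For each $k\le n$, the side $W$ contains at least $k/4-\ell$ of the
$k$ players with the largest values $v_i(M)$.
\item[(E3)] If Line~\ref{line:q} is reached, then $C(Z_{W\setminus X})\le4\kappa$.
\item[(E4)] If Line~\ref{line:q} is reached, then
$\frac12q\,y(W)-\ell\Phi\le y(T)\le2q\,y(W)+\ell\Phi$ for $T\in\{P,Q\}$.
\item[(E5)] If \Teams{} is called, then $D_i\le12F(G)$ for all $i\in G$.
\end{itemize}

\begin{lemma}\label{lem:good}
The coins are good with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
For (E1), apply Lemma~\ref{lem:half} to $\opt$ on $N$ with the random set $W'$,
and intersect the exceptional set with $W$. For (E2), apply \eqref{eq:chernoff}
for each $k$.

Now condition on the sides. This fixes $B$, $\Phi$, $q$ and the bundles $Z_i$.
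For (E3), apply Lemma~\ref{lem:half} to $T\mapsto C(Z_T)$ on $W$ with the random
set $\{i\in W:u_i>1/2\}$, which is contained in $G$. For (E4), apply
\eqref{eq:chernoff} to $y(P)/\Phi$ and $y(Q)/\Phi$.

Finally, condition also on the labels. This fixes $G$, $Y$ and $F$, and the
teams are still independent. So Lemma~\ref{lem:teams} gives (E5). The total
failure probability is at most
$2(1+n+1+4+n^2)e^{-\ell}\le16n^2e^{-\ell}\le\delta$.
\end{proof}

Assume from now on that the coins are good, and fix a side $W$. Call the members
of $E$ \emph{exceptional} and the other members of $W$ \emph{regular}. Let
$A^\circ$ attain $\opt(W\setminus E)$, and put
$\varepsilon_i=v_i(M)-v_i(A_i^\circ)$ for regular $i$. Then
\begin{equation}\label{eq:ref}
C(A^\circ)\le B\qquad\text{and}\qquad\sum_{i\in W\setminus E}\varepsilon_i\le B .
\end{equation}
In particular, every bundle $A_i^\circ$ is small. We now show that none of the
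caps takes effect.

\begin{lemma}\label{lem:slack}
With good coins, every player is eligible. If Line~\ref{line:q} is reached, then
\Found{} is called and:
\begin{enumerate}
\item neither (P1) nor (Q1) applies, and no founder is closed;
\item if $\Pi=0$, then $y(N)\le772\ell\Phi$;
\item if $\Pi>0$, then every player of $G$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
A regular player has $v_i(M)-w_i\le\varepsilon_i\le B$. So $W$ has at most $R$
demanding players, and everybody is eligible. Suppose Line~\ref{line:q} is
reached. By (E3), \Found{} is called.

We have $y(T)=\int_0^\Phi|\{i\in T:v_i(M)>x\}|\,dx$. So (E2) for the two sides
shows that both $y(W)$ and $y(W')$ are at least $y(N)/4-\ell\Phi$. Consequently,
\begin{equation}\label{eq:mass}
q\,y(N)\le4q\,y(W')+4q\ell\Phi\le193\ell\Phi .
\end{equation}
By (E4), both $y(P)$ and $y(Q)$ are at most $387\ell\Phi\le a<h$. Since
$\mu\le y$, the first claim follows.

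For the second claim, suppose that $q<1/4$. Then
$q\,y(N)\ge q\,y(W')=48\ell\Phi$, so $q\,y(W)\ge11\ell\Phi$. By (E4), we get
$y(T)\ge4\ell\Phi$ for $T\in\{P,Q\}$. Since $A^\circ|_T\in\mathcal R(T)$,
\[
\Psi(T)\ge\sum_{i\in T\setminus E}v_i(M)-B-\Phi H_n
\ge4\ell\Phi-R\Phi-B-\ell\Phi>0 .
\]
So both groups are solvent. By the first claim all founders are then open, and
$\Pi\ge\Phi$ by Lemma~\ref{lem:harm}. Thus $\Pi=0$ forces $q=1/4$, and
\eqref{eq:mass} gives the second claim.

For the third claim, use the allocation $A^\circ|_G$ in the definition of
$F(G)$. A regular player contributes at most $\varepsilon_i$ and an exceptional
one at most $B$. So $F(G)\le(R+1)B$, and (E5) gives $D_i\le12(R+1)B\le\Phi$ for
all $i\in G$.
\end{proof}

\begin{lemma}\label{lem:single}
For arbitrary coins, $b_i\le4\Phi+4\,\OPT$ if player $i$ is served by SM, or is
eligible in \Egal, or is eligible and open in \Found{} or \Teams.
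\end{lemma}

\begin{proof}
For SM, use \eqref{eq:sm}. Otherwise, let $S$ attain $\opt(\{i\})$. The menu of
$i$ has an entry that contains $S$ and has price at most $4\Phi+4c_i(S)$. In
\Egal{} this follows from $\theta_i\le c_i(Z_i)\le4\Phi$. In the other two
subroutines it is a private entry. Hence $b_i\le4\Phi+4\,\opt(\{i\})$.
\end{proof}

\begin{lemma}\label{lem:approx}
With good coins, the outcome of RCSM is $O(\ell^2)$-approximate.
\end{lemma}

\begin{proof}
We bound the total burden of a side. By Lemmas~\ref{lem:slack}
and~\ref{lem:single}, the exceptional players contribute at most
$R(4\Phi+4\,\OPT)$. A regular player served by SM has
$b_i\le\min\{v_i(M),B\}$, by \eqref{eq:sm} and (E1). There are two cases for the
regular players.

\emph{Case 1: \Egal{} is called.} Those in $X$ contribute at most $RB$. Every
other regular player has $A_i^\circ\subseteq Z_i$, so
$b_i\le\min\{\theta_i,v_i(Z_i)\}+\varepsilon_i$. By Lemma~\ref{lem:egal} and
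\eqref{eq:ref}, these burdens sum to at most $4\Phi H_n+B$.

\emph{Case 2: \Found{} is called.} An open regular founder can take nothing, or
take $A_i^\circ$ at price $\Phi$. So every regular founder, whether open or
served by SM, has $b_i\le\min\{v_i(M),\Phi\}+\varepsilon_i$. These burdens sum
to at most $y(P)+y(Q)+B\le2a+B$.

If $\Pi=0$, the regular players of $G$ are served by SM and contribute at most
$y(N)\le772\ell\Phi$. If $\Pi>0$, they are all open. The burden of such a player
is her shortfall plus $v_i(M)-w_i'$, which is at most $e_i+\varepsilon_i$. By
Lemma~\ref{lem:choice}, these burdens sum to at most $\Phi+2B$.

In both cases the total burden of the side is $O(\ell\Phi+\ell\,\OPT)$. Since
$B\le4\,\OPT$, we have $\Phi\le192\ell\,\OPT$. The lemma now follows from
Lemma~\ref{lem:bb} and \eqref{eq:burden}.
\end{proof}

Lemmas~\ref{lem:truth}, \ref{lem:bb}, \ref{lem:good} and~\ref{lem:approx}
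together prove Theorem~\ref{thm:main}.

\section{Guarantees in Expectation}

When the coins are bad, RCSM protects budget balance by withholding offers. This
can exclude a player of arbitrarily high value, so Theorem~\ref{thm:main} alone
does not bound the expected social cost. We give two ways to obtain such a
bound. The first moves the failure probability to the upper bound on the
revenue.

\begin{theorem}\label{thm:exp}
Suppose the valuations are non-decreasing and the cost function is
non-decreasing and subadditive. There is a universally truthful mechanism that
satisfies IR and NPT, always covers the cost, and has
$\E[\pi(A)]=O(\log^2n)\cdot\OPT$. Its outcome is $O(\log n)$-budget-balanced
with probability at least $1-1/n$.
\end{theorem}

\begin{proof}
Run RCSM with $\delta=1/n$ and with the caps removed. That is, delete rules (P1)
and (Q1), and let every test for being eligible or open succeed. The proof of
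Lemma~\ref{lem:truth} is unchanged.

No founder is closed, so the first assertion of Lemma~\ref{lem:found} holds by
the same proof, in which Cases 1--3 no longer arise. The proof of cost recovery
in Lemma~\ref{lem:bb} uses this assertion and does not otherwise use the caps.
So the cost is always covered.

With good coins, Lemma~\ref{lem:slack} shows that the outcome is that of RCSM.
It is then $O(\ell)$-budget-balanced and $O(\ell^2)$-approximate. With any
coins, Lemma~\ref{lem:single} now applies to every player, and
\eqref{eq:burden} gives $\pi(A)=O(n\ell)\,\OPT$. Bad coins therefore add only
$O(\ell)\,\OPT$ to the expectation.
\end{proof}

The second way keeps budget balance for all coins, at the price of a logarithmic
dependence on the range of the values.

\begin{corollary}
Suppose in addition that all costs and values are integers, and that
$v_i(M)\le U$ for a known $U\ge1$. With $\delta=1/(nU)$, RCSM is always
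$O(\log(nU))$-budget-balanced and has $\E[\pi(A)]=O(\log^2(nU))\cdot\OPT$.
\end{corollary}

\begin{proof}
By IR, $b_i\le U$ for all $i$, so $\pi(A)\le nU$ always. If $\OPT\ge1$, bad
coins add at most $\delta nU\le\OPT$ to the expectation. If $\OPT=0$, then $B=0$
and the first branch of Algorithm~\ref{alg:main} applies on both sides. Every
player then has a free entry of value $v_i(M)$, so $\pi(A)=0$.
\end{proof}

\section{Discussion}

Our results need no structure on the valuations beyond monotonicity, and no
symmetry or separability of the cost. It is natural to ask whether subadditivity
can be dropped too. It cannot, even for one item and any finite budget balance
factor.

\begin{proposition}\label{prop:lower}
Let there be one item, which costs $1$ if all players receive it and $0$
otherwise. Consider a universally truthful mechanism that satisfies IR and NPT
and is always $\beta$-budget-balanced for some finite $\beta$. If on every
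profile it is $\rho$-approximate with probability at least $3/4$, then
$\rho\ge n/2$.
\end{proposition}

\begin{proof}
Let $\epsilon=1/(2n)$ and consider profiles with values in $(0,\epsilon]$. By IR
and cost recovery, somebody is unserved. The cost is then $0$, so all payments
are $0$. By truthfulness, for fixed coins a player cannot change whether she is
served by changing her value within $(0,\epsilon]$.

Let all values be $\epsilon$, so that $\OPT=\epsilon$. With probability at least
$3/4$, at most $\rho$ players are unserved. Hence some player $i$ is unserved
with probability at most $1/4+\rho/n$. Lower her value to $\epsilon/(2\rho)$,
which leaves this probability unchanged. A $\rho$-approximate outcome must now
serve all the other players, so it leaves $i$ unserved. Thus
$3/4\le1/4+\rho/n$.
\end{proof}

Several questions remain for subadditive costs. The first is quantitative. Our
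social cost bound is one logarithmic factor above the single-item lower bound of
\cite{DMRS18}, and we do not know whether the budget balance factor can be made
constant. The second is whether one mechanism can have both the worst-case
budget balance of Theorem~\ref{thm:main} and the expected social cost of
Theorem~\ref{thm:exp} when the values are unbounded.

Finally, RCSM relies on randomization and solves optimization problems of
exponential size. Its players also affect each other's menus, so our proof gives
no protection against coalitions. It would be interesting to know for which
valuation classes its guarantees are compatible with the determinism, polynomial
running time and weak group-strategyproofness achieved in \cite{BMS19} for
symmetric submodular valuations.

\end{document}
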